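\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\target}{\mathcal{T}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\ee}{\hfill\ensuremath{\blacksquare}}

\begin{document}
\pagestyle{plain}

\title{Partial-Observation Stochastic Games:\\ How Long It Takes to Win}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study finite stochastic games of partial observation in which player~1 uses
a pure strategy to reach a target, almost-surely or with positive probability.
Chatterjee and Doyen classified the memory that such strategies need. We give
short proofs built on two lemmas: positive winning takes bounded time, and
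almost-sure winning is positive winning with restarts.
(1)~If player~2 has perfect observation, then exponential memory is necessary
and sufficient, and both problems are EXPTIME-complete.
(2)~If player~1 has perfect observation, then memory of computable size is
sufficient, and positive winning requires non-elementary memory.
(3)~In two-sided games, finite memory is sufficient and non-elementary memory
is necessary. Our proof also shows that both problems are undecidable.

Two further assertions of the original classification, both about case~(2),
are false, and we refute them. For positive winning a tower of exponentials is
not enough memory, and neither is any primitive recursive bound. For
almost-sure winning there is no non-elementary lower bound, since triply
exponential memory suffices.
\end{abstract}

\section{Introduction}

\noindent{\bf Games on graphs.}
The synthesis of a controller can be phrased as a game on a finite graph
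between the controller (player~1) and its environment (player~2). In a
partial-observation stochastic game the transitions are random, and each player
sees only part of the state. The qualitative problems ask whether player~1 can
reach a target with probability~$1$ (\emph{almost-sure} winning) or with
nonzero probability (\emph{positive} winning). If he may randomize and sees his
own actions, then both problems are decidable, and he need only remember his
\emph{belief}, the set of states he considers possible~\cite{CDHR07,BGG09}.

\smallskip\noindent{\bf Pure strategies.}
The main result of Chatterjee and Doyen~\cite{CD11} concerns strategies without
randomization. It asserts the following, for both winning modes.
\begin{itemize}
\item[(A)] If player~2 has perfect observation, then belief is not enough,
exponential memory is necessary and sufficient, and the problems are
EXPTIME-complete.
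\item[(B)] If player~1 has perfect observation, then non-elementary memory,
namely a tower of exponentials, is necessary and sufficient.
\item[(C)] If both players have partial observation, then finite memory is
sufficient and non-elementary memory is necessary.
\end{itemize}
Carayol, L\"oding and Serre~\cite{CLS} gave another proof of the algorithmic
part of~(A). They extended it to games where player~2 is more informed than
player~1, and left the decidability of two-sided games open. Parity objectives
in the setting of~(A) are treated in~\cite{CDNV14}, and a three-player analogue
of~(B) in~\cite{CD14}.

\smallskip\noindent{\bf Contributions.}
We prove (A) and (C) in full. Part~(B) cannot be proved as stated, because two
of its four bounds are false. We prove the other two in stronger form, and we
refute and replace the false ones (see Table~\ref{tab:memory}).
\begin{enumerate}
\item \emph{Player~2 perfect.} One induction on the time needed to win replaces
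the ranking of an infinite Markov decision process and the translations of
plays and strategies in~\cite{CD11}.

\item \emph{Player~1 perfect.}
\begin{enumerate}
\item The lower bound for positive winning comes from a game with three
transition rules and one potential function, with no gadgets to synchronize.
The bound is Ackermannian, so it refutes the tower upper bound
of~\cite[Section~4.2]{CD11}.
\item A computable upper bound follows from Dickson's lemma, with no counting
abstraction.
\item For almost-sure winning, triply exponential memory suffices. This refutes
the almost-sure half of~\cite[Theorem~2]{CD11}.
\end{enumerate}

\item \emph{Two-sided games.} Finite memory is immediate from our two basic
lemmas. The almost-sure lower bound was deduced in~\cite{CD11} from the false
part of~(B), so it needs a new proof. Ours shows that the memory has no
computable bound and that both problems are undecidable.
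\end{enumerate}

\begin{table}[h]
\begin{center}
\begin{scriptsize}
\begin{tabular}{|l|c|c|c|}
\cline{2-4}
\multicolumn{1}{l|}{} & player~2 perfect & player~1 perfect & two-sided\\
\hline
Positive & Exponential & {\bf Computable,} & Finite,\\
 & & {\bf not primitive recursive} & {\bf no computable bound}\\
\hline
Almost-sure & Exponential & {\bf At most} & Finite,\\
 & & {\bf triply exponential} & {\bf no computable bound}\\
\hline
\end{tabular}
\end{scriptsize}
\end{center}
\caption{Memory needed by pure strategies. Bold entries correct or
strengthen~\cite{CD11}.}\label{tab:memory}
\end{table}

\noindent{\bf Origin of the ideas.}
Compactness, restarts, obligation sets, and the use of indistinguishable play
prefixes as a substitute for randomization all appear in~\cite{CD11}. Solving
positive winning first, and using it inside a greatest fixpoint, is the
approach of~\cite{CLS}. Section~\ref{sec:two-perfect} is thus a shorter route
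to a known construction. Running the Ackermann function backwards on counters
that may lose value is an idea of Schnoebelen~\cite{Sch10}. Chains of
upward-closed sets are the standard tool for well-structured
systems~\cite{ACJT00}. Our undecidability proof adapts the technique of
Peterson and Reif~\cite{PR79} and of Pnueli and Rosner~\cite{PR90}, in which two
processes print consecutive configurations of a Turing machine.

\section{Definitions}\label{sec:definitions}

\noindent{\em Games.}
A game consists of a set $Q$ of $n$ states, an initial state $q_0$, finite
action sets $A_1,A_2$, a target $\target\subseteq Q$, and a distribution
$\delta(q,a,b)$ on $Q$ for all $q\in Q$, $a\in A_1$, $b\in A_2$. In each round
the players simultaneously choose $a$ and $b$, and the next state $q'$ is drawn
from $\delta(q,a,b)$. We assume without loss of generality that target states
are absorbing. Let $p$ be the least nonzero transition probability.

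\smallskip\noindent{\em Observations.}
At the end of a round each player receives a \emph{signal}. A player with
\emph{perfect} observation receives $(a,b,q')$. A player~$i$ with
\emph{partial} observation receives the block $\obs_i(q')$ containing $q'$ in a
fixed partition $\Obs_i$ of $Q$. Let $\Gamma_i$ be the set of signals of
player~$i$, and let $k=\max\{2,|A_1|,|\Gamma_1|\}$.

\smallskip\noindent{\em Strategies.}
Strategies are pure: they are functions $\sigma:\Gamma_1^*\to A_1$ and
$\pi:\Gamma_2^*\to A_2$. We write $\sigma_\gamma$ for the strategy
$w\mapsto\sigma(\gamma w)$. A strategy has \emph{memory} $M$ if it is computed
by a deterministic automaton with $M$ states that reads signals and whose
current state determines the action. Memory $k^N$ is enough to follow any
strategy of player~1 for $N$ rounds.

\smallskip\noindent{\em Winning modes.}
A strategy $\sigma$ is \emph{positive} (resp.\ \emph{almost-sure})
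\emph{winning} from $q$ if, against every $\pi$, the play from $q$ reaches
$\target$ with positive probability (resp.\ probability~$1$). It \emph{wins
from $q$ in time $t$} if, against every $\pi$, the play is in $\target$ after
$t$ rounds with positive probability. This probability is then at least $p^t$.

\smallskip\noindent{\em Beliefs.}
For $B\subseteq Q$, let $\Post(B,a,\gamma)$ be the set of states that can be
reached from $B$ in one round in which player~1 plays $a$ and receives
$\gamma$. Starting from $B$, a strategy and a sequence of signals determine a
sequence of \emph{beliefs} by iterating $\Post$. A strategy \emph{stays in}
$\calw\subseteq 2^Q$ from $B$ if all these beliefs, including $B$, are in
$\calw$ for every sequence of signals.

\paragraph{Remarks.}
\begin{enumerate}
\item Randomization does not help player~2. He can draw in advance an action
for each sequence of signals, so a randomized strategy is a mixture of pure
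ones.
\item In examples we let signals depend on the whole transition. Storing the
last signals in the state converts such a game to the model above, at
polynomial cost.
\item The transducers of~\cite{CD11} also consult the current observation when
choosing an action. This changes memory sizes by a polynomial factor only.
\end{enumerate}

\section{Bounded Time and Restarts}\label{sec:basic}

The two lemmas of this section hold for all games.

\begin{lemma}\label{lem:time}
A strategy is positive winning from $q$ if and only if it wins from $q$ in
time $t$ for some $t$.
\end{lemma}

\begin{proof}
Fix the strategy. Let $P_t$ be the set of strategies $\pi$ against which the
play surely avoids $\target$ for $t$ rounds. Membership in $P_t$ depends on
finitely many values of $\pi$, so the $P_t$ form a decreasing sequence of
closed subsets of the compact space $A_2^{\Gamma_2^*}$. Hence their
intersection is empty if and only if some $P_t$ is empty. \qed
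\end{proof}

Let $\calw^*$ be the family of sets $B\subseteq Q$ such that a single strategy
is almost-sure winning from all states of $B$.

\begin{lemma}\label{lem:restart}
\begin{enumerate}
\item A strategy that is almost-sure winning from all states of $B$ stays in
$\calw^*$ from $B$.
\item Let $\calw\subseteq 2^Q$ and $N\geq 1$. Suppose that for each $B\in\calw$
some strategy $\sigma^B$ stays in $\calw$ from $B$ and wins in time $N$ from
all states of $B$. Then for each $B\in\calw$ some strategy with memory $2^nk^N$
is almost-sure winning from all states of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be the strategy and $a$ its first action. Let
$q'\in\Post(B,a,\gamma)$ be reached from $q\in B$ when player~2 plays $b$. If
$\sigma_\gamma$ missed the target from $q'$ with positive probability against
some $\pi$, then $\sigma$ would do so from $q$ against ``play $b$, then follow
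$\pi$''. So $\sigma_\gamma$ is almost-sure winning from all states of
$\Post(B,a,\gamma)$, and the claim follows by induction.

(2) Play $\sigma^B$ for $N$ rounds, replace $B$ by the current belief, and
repeat. The belief is in $\calw$ and contains the current state. So, whatever
happened before, each block of $N$ rounds ends in $\target$ with probability at
least $p^N$. \qed
\end{proof}

\section{One-sided Games: Perfect Observation for Player 2}
\label{sec:two-perfect}

In this section player~1 has partial observation and player~2 has perfect
observation. We first recall an example from~\cite{CD11}.

\begin{example}\label{ex:belief}
{\bf Belief is not enough.}
Player~2 secretly moves to $q_1$ or $q_2$. In $q_i$, action $a_i$ of player~1
leads to the target with probability $\frac12$, and otherwise the state does
not change. Player~1 sees only whether the target is reached. Until then his
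belief is $\{q_1,q_2\}$, so a strategy that depends only on the belief repeats
one action and is not positive winning. Alternating $a_1$ and $a_2$ is
almost-sure winning. \ee
\end{example}

For $\calw\subseteq 2^Q$, consider the pairs $(B,S)$ with
$S\subseteq B\in\calw$. There are at most $3^n$ of them. Let $X(\calw)$ be the
least set of such pairs that contains those with $S\subseteq\target$, and that
contains $(B,S)$ whenever there are $a\in A_1$ and $U\subseteq Q$ such that
\begin{itemize}
\item[(i)] $U$ meets $\Supp(\delta(q,a,b))$ for all $q\in S$ and $b\in A_2$,
and
\item[(ii)] $(B_\gamma,U\cap B_\gamma)\in X(\calw)$ for all $\gamma\in\Obs_1$,
where $B_\gamma=\Post(B,a,\gamma)$.
\end{itemize}
Call $\calw$ \emph{stable} if $(B,B)\in X(\calw)$ for all $B\in\calw$.

\begin{lemma}\label{lem:pairs}
A state $q$ is positive winning if and only if $(\{q\},\{q\})\in X(2^Q)$, and
$\calw^*$ is the largest stable family. In both winning modes, memory $3^n$ is
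sufficient.
\end{lemma}

\begin{proof}
\emph{From strategies to pairs.} We show by induction on $t$ that if $\sigma$
stays in $\calw$ from $B$ and wins in time $t$ from all states of
$S\subseteq B$, then $(B,S)\in X(\calw)$. For $t=0$ we have
$S\subseteq\target$. For $t>0$, let $a$ be the first action of $\sigma$, and
let $U$ be the set of states $q'$ from which $\sigma_{\obs_1(q')}$ wins in time
$t-1$. The induction hypothesis gives~(ii). If (i) failed for $q$ and $b$, then
player~2 could play $b$ in $q$, observe the successor $q'\notin U$, and avoid
$\target$ for $t-1$ more rounds. This proves the claim. By
Lemma~\ref{lem:time}, it follows that $(\{q\},\{q\})\in X(2^Q)$ for every
positive winning $q$. By Lemmas~\ref{lem:time} and~\ref{lem:restart}(1), it
follows that $\calw^*$ is stable.

\emph{From pairs to strategies.} Use $X(\calw)$ as memory. In memory $(B,S)$
with $S\not\subseteq\target$, take the $a$ and $U$ that first put $(B,S)$ into
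$X(\calw)$. Play $a$, and on signal $\gamma$ move to
$(B_\gamma,U\cap B_\gamma)$. This pair entered $X(\calw)$ earlier, so within
$3^n$ rounds the second component is contained in $\target$. By~(i), a state in
the second component is followed, with probability at least $p$, by a state in
the new second component. So from any state of $S$ the target is reached with
probability at least $p^{3^n}$. This settles positive winning.

If $\calw$ is stable, start from $(B,B)$, and whenever the memory is $(B',S')$
with $S'\subseteq\target$, reset it to $(B',B')$. The belief $B'$ contains the
current state, so each reset gives a new chance of at least $p^{3^n}$ to reach
$\target$. The strategy is almost-sure winning from all states of $B$, and thus
$\calw\subseteq\calw^*$. \qed
\end{proof}

The set $X(\calw)$ is monotone in $\calw$ and can be computed in time
$2^{O(n)}\cdot\mathrm{poly}(|A_1|,|A_2|)$. We therefore obtain $\calw^*$ from
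$2^Q$ by deleting sets $B$ with $(B,B)\notin X(\calw)$ until none is left. As
in~\cite{CD11}, the lower bounds are inherited from games without
probabilities, where both winning modes coincide with sure winning. For such
games with a partially informed player~1, reachability is
EXPTIME-hard~\cite{Reif84} and may require exponential memory~\cite{BD08}.

\begin{theorem}\label{thm:A}
If player~2 has perfect observation, then the following hold for both positive
and almost-sure winning.
\begin{enumerate}
\item Belief-based strategies are not sufficient, and exponential memory is
necessary and sufficient.
\item The problem can be solved in time exponential in the number of states and
polynomial in the number of actions, and it is EXPTIME-complete.
\end{enumerate}
\end{theorem}

\section{One-sided Games: Perfect Observation for Player 1}
\label{sec:one-perfect}

In this section player~1 has perfect observation and player~2 has partial
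observation. Think of the play prefixes that give player~2 the same signals as
\emph{tokens}, each placed on its last state. Player~2 must choose one action
for all tokens, while player~1 can choose an action for each. To win
positively, he needs one token to reach the target.

\subsection{Lower bound for positive reachability}

Define $F_0(x)=x+2$ and $F_{i+1}(x)=F_i^{\,x}(2)$, where the exponent denotes
iteration. Each $F_i$ is increasing and satisfies $F_i(x)>x$. We have
$F_1(x)=2x+2$ and $F_2(x)=2^{x+2}-2$. In general
$F_i(x)=\mathrm{Ack}(i+1,x-1)+1$ for $x\geq1$, by induction on $i$, where
$\mathrm{Ack}$ is the Ackermann--P\'eter function. So $F_d(2)$ has no primitive
recursive bound in $d$.

\begin{example}\label{ex:ack}
{\bf A game that requires Ackermannian memory.}
The game $G_d$ has an initial state $s$, \emph{counter} states $0,\dots,d+1$,
a target $\top$ and a sink $\bot$. Player~1 has the actions $\act{pump}$,
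$\act{move}_0,\dots,\act{move}_d$, $\act{bet}_1$ and $\act{bet}_2$. Player~2
has the actions $\act{go}$, $\act{stop}_1$ and $\act{stop}_2$, and his signal
is the action of player~1. The transitions are as follows, where a set denotes
the uniform distribution on it.
\[
\begin{array}{l@{\qquad}l}
(\act{pump},\text{any}): & s\to\{s,0\},\quad 0\to 0;\\[2pt]
(\act{move}_i,\act{go}): & s\to\{s,i+1\},\quad i\to 0,\quad
   j\to j\ \ (i<j\leq d),\quad d+1\to\top;\\[2pt]
(\act{bet}_j,\act{stop}_j): & 0\to\top.
\end{array}
\]
The state $\top$ is absorbing, and all other transitions lead to $\bot$. With
signals stored in the states, $G_d$ has $O(d^2)$ states. \ee
\end{example}

Intuitively, every move costs two tokens from counter~$0$, one to guard against
each way of stopping. Let $x_j$ be the number of tokens on counter~$j$, and
suppose that one token is on $s$ and $x_{d+1}=0$. If two tokens on counter~$0$
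bet, all others play $\act{move}_i$, and player~2 plays $\act{go}$, then after
the signal $\act{move}_i$ the vector $x$ becomes
\begin{equation}\label{eq:move}
\begin{array}{l@{\qquad}l}
(x_0-2,\ x_1+1,\ x_2,\dots,x_{d+1}) & \text{if } i=0,\\[2pt]
(x_i,\ 0,\dots,0,\ x_{i+1}+1,\ x_{i+2},\dots,x_{d+1}) & \text{if } i\geq 1.
\end{array}
\end{equation}

\begin{lemma}\label{lem:ack}
Player~1 has a positive winning strategy in $G_d$, and every such strategy
needs memory at least $F_d(2)$.
\end{lemma}

\begin{proof}
\emph{Player~1 wins.} He pumps $F_d(2)$ times, which puts $F_d(2)$ tokens on
counter~$0$. From then on he covers both bets in every round. If player~2 ever
stops, then a token reaches $\top$, so assume that he always plays $\act{go}$.

We claim that from $x_0=F_i(y)$ and $x_1=\dots=x_i=0$, some sequence of
steps~\eqref{eq:move} sets $x_0$ to $y$, increments $x_{i+1}$, and has no other
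net effect. For $i=0$, play $\act{move}_0$. For $i\geq1$ we have
$x_0=F_{i-1}^{\,y}(2)$. Applying the claim for $i-1$ a total of $y$ times gives
$x_0=2$ and $x_i=y$, and then $\act{move}_i$ completes the sequence.

With $i=d$ and $y=2$ we reach $x_0=2$ and $x_{d+1}=1$. In the next round both
bets are covered, and the token on $d+1$ moves to $\top$.

\emph{Small memory loses.} Fix a strategy with memory $M<F_d(2)$. Player~2
keeps track of the pairs (state, memory state) that are possible given his
signals. At most one pair has state $s$. Now let $x_j$ count the pairs with
state $j$, so that $x_0\leq M$ at all times. The potential
\[
\Phi(x)=F_d^{\,x_{d+1}}\circ\dots\circ F_1^{\,x_2}\circ F_0^{\,x_1}(x_0)
\]
is monotone in every coordinate, and is initially $0$. If for some $j$ no pair
with state $0$ plays $\act{bet}_j$, then player~2 plays such a $\act{stop}_j$.
Otherwise he plays $\act{go}$. We show that this avoids $\top$ and maintains
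$\Phi\leq M$.

After the signal $\act{pump}$, only counter~$0$ is occupied, so
$\Phi=x_0\leq M$. After a bet, or after a move that meets a stop, all pairs
have state $\bot$. There remains $\act{move}_i$ against $\act{go}$. Both bets
were covered, so $x_0\geq2$. Hence $x_{d+1}=0$, as otherwise
$\Phi(x)\geq F_d(2)$, and so $\top$ is not reached. A pair has at most one
successor pair on each state, so the new vector is at most the one
in~\eqref{eq:move}. For $i=0$ that vector has potential $\Phi(x)$, because
$F_0(x_0-2)=x_0$. For $i\geq1$ it has potential at most $\Phi(x)$, because
\[
F_i(x_i)=F_{i-1}^{\,x_i}(2)\leq
F_{i-1}^{\,x_i}\circ\dots\circ F_0^{\,x_1}(x_0).
\]
So the strategy is not positive winning. \qed
\end{proof}

\subsection{Upper bound for positive reachability}

A \emph{position} is a vector $f\in\nat^Q$, read as $f(q)$ tokens on each
state~$q$. Let $W_t$ be the set of positions in which each token can be given
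its own strategy so that, against every $\pi$, some token is in $\target$ after
$t$ rounds with positive probability. Thus player~1 can win from $q$ in time
$t$ if and only if the position with a single token on $q$ is in $W_t$. The
sets $W_t$ are upward-closed and $W_t\subseteq W_{t+1}$.

\begin{lemma}\label{lem:chain}
If $W_t=W_{t+1}$, then $W_{t'}=W_t$ for all $t'\geq t$. This happens for some
$t\leq L(n,k)$, where $L$ is a computable function.
\end{lemma}

\begin{proof}
Assign an action to each token of $f$. For $b\in A_2$ and $\gamma\in\Obs_2$,
let $f_{b,\gamma}$ be the position obtained by replacing each token, say on $q$
with action $a$, by one token on each state of
$\gamma\cap\Supp(\delta(q,a,b))$. Player~1 sees $b$ and the new state, so he
chooses the continuations for all tokens of all the $f_{b,\gamma}$
independently. Player~2 chooses $b$ and, independently for each $\gamma$, a
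continuation. Therefore
\[
f\in W_{t+1}\iff\text{for some assignment, }\
\forall b\ \exists\gamma:\ f_{b,\gamma}\in W_t .
\]
So $W_{t+1}$ is a fixed function of $W_t$, which gives the first claim.

Suppose that $W_0\subsetneq\dots\subsetneq W_\ell$. For $t<\ell$, pick a
minimal $f_t\in W_{t+1}\setminus W_t$. If two tokens on the same state have
strategies that agree for $t+1$ rounds, then one of them can be removed. So the
entries of $f_t$ are at most $k^{k^{t+1}}$. Moreover $f_t\not\leq f_{t'}$ for
$t<t'$, since $f_t\in W_{t'}$ and $f_{t'}\notin W_{t'}$.

The finite sequences with these two properties form a finitely branching tree.
Dickson's lemma says that every infinite sequence in $\nat^n$ has indices
$t<t'$ with $f_t\leq f_{t'}$, so the tree has no infinite branch. By K\"onig's
lemma it is finite. Its height $L(n,k)$ is computable by exhaustive search, and
$\ell\leq L(n,k)$. \qed
\end{proof}

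By Lemmas~\ref{lem:time} and~\ref{lem:chain}, a player~1 who wins positively
can win in time $L(n,k)$, hence with memory $k^{L(n,k)}$. This can be tested by
enumeration. Together with Lemma~\ref{lem:ack} we get the following.

\begin{theorem}\label{thm:Bpos}
If player~1 has perfect observation, then positive winning is decidable and
memory of computable size is sufficient. The memory required has no primitive
recursive bound in the size of the game. In particular it is non-elementary.
\end{theorem}

The two bounds are of the same kind: by~\cite{FFSS11}, for each $n$ the
function $L(n,\cdot)$ is bounded at level $n+1$ of the fast-growing hierarchy.
The tower bound of~\cite[Section~4.2]{CD11} is obtained by counting the steps
until one more counter becomes large. That argument needs the number of large
counters never to decrease, but transitions can empty large counters, as they
do in $G_d$.

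\subsection{Upper bound for almost-sure reachability}

An almost-sure winning strategy visits only winning states. In a game where all
states are winning, a single large counter is enough to win quickly.

\begin{lemma}\label{lem:fast}
If every state is positive winning, then from every state player~1 can win in
time $N=2^n+K^n$, where $K=k^{2^n}$.
\end{lemma}

\begin{proof}
Let $\cals_t$ be the family of sets $S\subseteq Q$ such that, for every $\pi$,
some play of $t$ rounds compatible with $\pi$ leads from $S$ to $\target$. Here
the actions of player~1 are unconstrained. We have $S\in\cals_{t+1}$ if and
only if for every $b$ there is $\gamma\in\Obs_2$ such that
$\gamma\cap\bigcup_{q\in S,\,a\in A_1}\Supp(\delta(q,a,b))\in\cals_t$. So the
increasing chain $(\cals_t)$ is constant from $t=2^n$ on. By
Lemma~\ref{lem:time}, the family $\cals_{2^n}$ contains every singleton.

Given $K$ tokens on one state, let each word of $2^n$ actions be played blindly
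by some token. Against every $\pi$, one of them reaches $\target$ with positive
probability. So $W_{2^n}$ contains every position with an entry at least $K$.
Only $K^n$ other positions exist, so by the first claim of
Lemma~\ref{lem:chain} the chain $(W_t)$ is constant from $t=N$ on. By
Lemma~\ref{lem:time}, every single-token position is in $W_N$. \qed
\end{proof}

\begin{theorem}\label{thm:Bas}
If player~1 has perfect observation, then memory of triply exponential size is
sufficient for almost-sure winning, and the problem is decidable in elementary
time.
\end{theorem}

\begin{proof}
Let $Z$ be the set of almost-sure winning states. Call an action $a$
\emph{safe} in $q$ if $\Supp(\delta(q,a,b))\subseteq Z$ for all $b$. By
Lemma~\ref{lem:restart}(1), an almost-sure winning strategy plays only safe
actions. Restrict the game to $Z$, and in each state let the unsafe actions
behave like a fixed safe one. All states of the restricted game are positive
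winning. By Lemma~\ref{lem:fast}, from each $q\in Z$ player~1 can win in time
$N$ while playing only safe actions.

Now apply Lemma~\ref{lem:restart}(2) to the family of subsets of $Z$ with at
most one element. It gives an almost-sure winning strategy with memory
$2^nk^N$, which is triply exponential. To decide the problem, enumerate the
sets $Z$ containing $q_0$, and test whether player~1 can win in time $N$ from
each state of $Z$ without leaving $Z$. \qed
\end{proof}

The almost-sure lower bound of~\cite[Example~3]{CD11} sends failed plays back
to the initial state. Many indistinguishable prefixes can arrive there
together, whereas the analysis of the increment gadget assumes that only one
prefix enters it. Theorem~\ref{thm:Bas} shows that the example cannot be
repaired.

\section{Two-sided Games}\label{sec:two-sided}

\subsection{Upper bound on memory}

By Lemma~\ref{lem:time}, a positive winning strategy need only be followed for
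finitely many rounds. For almost-sure winning, choose a winning strategy
$\sigma^B$ for each $B\in\calw^*$. These strategies stay in $\calw^*$ by
Lemma~\ref{lem:restart}(1), and they win in a common time $N$ by
Lemma~\ref{lem:time}. So Lemma~\ref{lem:restart}(2) gives finite memory.

\subsection{Lower bound on memory}

Let $\calm$ be a deterministic Turing machine, started on the empty tape, whose
initial configuration is not halting. Write configurations as words in the
usual way, and write $y\vdash y'$ for one step of $\calm$.

\begin{example}\label{ex:tm}
{\bf A game that checks a computation.}
The actions of player~1 are the letters used in configurations and three new
letters $\Box$, $\#$ and $\act{reset}$. The game $G_\calm$ is played in phases.
A phase begins in $q_0$ with the toss of a fair coin $c\in\{0,1\}$, hidden from
both players. The following rounds are numbered $1,2,\dots$

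In each round player~2 makes two predictions of the letter of player~1, one for
each value of $c$. He may also ring a bell, and only the first ring of the
phase counts. If he rings in round~$i$, then player~1 hears the bell at the end
of round $i+c$. Player~1 observes nothing else.

The target is reached as soon as the prediction for the actual value of $c$ is
wrong, or a \emph{referee} accepts. Otherwise, when player~1 plays
$\act{reset}$, the game returns to $q_0$ and player~2 is told $c$. Player~2
observes nothing else.

The referee reads the actions of player~2 in the current phase. Let $v_0,v_1$
be the two sequences of predictions. The referee accepts once it has seen one
of the following.
\begin{itemize}
\item[]\emph{Step:} the bell rang in round $i$, the sequence $v_0$ begins with
$\Box^iy\#$, and $v_1$ begins with $\Box^{i+1}y'\#$, where $y\vdash y'$. If
$i=1$, then $y$ must also be the initial configuration.
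\item[]\emph{Halt:} the bell did not ring in round~$1$, and $v_0$ begins with
$\Box^jy\#$ for some $j$ and some halting configuration $y$.
\end{itemize}
The words $y$ and $y'$ are read with an offset of one round, and $\vdash$ is a
local condition. So the referee is a finite automaton, and $G_\calm$ is a
finite game computable from $\calm$. \ee
\end{example}

\begin{lemma}\label{lem:tm}
If $\calm$ has a halting run $y_1\vdash\dots\vdash y_N$, then player~1 wins
$G_\calm$ almost-surely, and every positive winning strategy needs memory at
least $N$. If $\calm$ does not halt, then he has no positive winning strategy.
\end{lemma}

\begin{proof}
Consider a strategy of player~1 at the start of a phase. For
$i\in\{1,2,\dots,\infty\}$, let $u_i$ be the infinite word that it outputs if
it hears the bell at the end of round $i$ and at no other time ($i=\infty$
means never). The words $u_i$ and $u_\infty$ agree on their first $i$ letters.
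Let \emph{test}~$i$ be the following behaviour of player~2: ring in round $i$,
and predict $v_0=u_i$ and $v_1=u_{i+1}$, where $\infty+1=\infty$. The
predictions of a test are never wrong.

Suppose that $\calm$ halts. Player~1 writes $\Box^iy_i\#$ if he hears the bell
at the end of round $i<N$, and $\Box^Ny_N\#$ otherwise. He resets in a fixed
round, late enough for all these words to be complete. Before the reset, the
referee accepts the tests $i<N$ by \emph{Step} and the others by \emph{Halt}.
The actions of player~2 in a phase do not depend on $c$. Either they agree with
a test until the referee accepts, or some prediction is wrong for some value
of~$c$. So each phase reaches the target with probability at least $\frac12$.

Conversely, fix a positive winning strategy. At the start of each phase,
player~2 knows all the signals that player~1 has received, and hence he knows
the words $u_i$. If he could always choose a test that is never accepted, then
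he would avoid the target forever. So at the start of some phase, all tests are
accepted.

Test~$\infty$ is accepted by \emph{Halt}. So $u_\infty$ contains a letter other
than $\Box$, and \emph{Step} fails for all large $i$. Let $N$ be the first test
for which it fails. Test~$1$ can only be accepted by \emph{Step}, so $N\geq2$.
The tests $1,\dots,N-1$ show that $u_i$ begins with $\Box^iy_i\#$ for all
$i\leq N$, where $y_1\vdash\dots\vdash y_N$ and $y_1$ is initial. Test~$N$ is
accepted by \emph{Halt}, so $y_N$ is halting.

Finally, let $m_i$ be the memory state at the start of round $i$ when no bell
has been heard. From $m_i$, hearing the bell makes the strategy write $y_i\#$.
The configurations of a halting run are distinct, so $m_1,\dots,m_N$ are
distinct. \qed
\end{proof}

The halting problem is undecidable, and thus the running time of halting
machines has no computable bound. We obtain the following.

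\begin{theorem}\label{thm:C}
In two-sided games, finite memory is sufficient for both positive and
almost-sure winning. In both modes the memory required has no computable bound
in the size of the game, so in particular it is non-elementary, and the
existence of a winning strategy is undecidable.
\end{theorem}

\end{document}
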